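\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bI}{\mathbf I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
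\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\title{Asymptotic prime divisors for modules of finite complete intersection dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $A$ be a Noetherian ring, $M$ and $N$ finitely generated $A$-modules, and $I$ an ideal. We show that only finitely many of the primes at which $M$ has finite complete intersection dimension belong to
\[ \bigcup_{i,n\geqslant 0}\Ass_A\left(\Ext_A^i(M,N/I^nN)\right). \]
Their occurrence is eventually $2$-periodic in $i$, uniformly in $n$, and eventually constant in $n$, uniformly in $i$. One may also use several ideals and apply any coherent functor. This extends a theorem of Ghosh and Puthenpurakal on complete intersections, and answers a question of Mallick and Puthenpurakal on grades. For data of size at most $D$ in $d$ variables over a field, we bound the number of these primes and both stabilization indices by $D^{2^{O(d)}}$. The form of the bound is optimal: over a one-dimensional complete intersection, a prime can first appear in homological degree $D^{2^{(1/2-o(1))d}}$ or later.
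\end{abstract}

\section{Introduction}

Let $A$ be a commutative Noetherian ring, $I$ an ideal, and $M,N$ finitely generated $A$-modules. By a theorem of Brodmann \cite{Br79}, the sets $\Ass_A(N/I^nN)$ are eventually constant. Melkersson and Schenzel \cite{MS93} obtained the same conclusion for $\Tor_i^A(M,A/I^n)$, and Katz and West \cite{KW04} for $\Ext^i_A(M,N/I^nN)$. Se \cite{Se17} treated all coherent functors, and Dey, Ghosh, Pramanik, Puthenpurakal and Sahoo \cite{DG25} allowed several ideals. In these results the homological degree is fixed. Puthenpurakal \cite{Pu13} asked:
\begin{center}
$(\dagger)$\hfill do the modules $\Ext_A^i(M,N/I^nN)$, $i,n\geqslant0$, have finitely many associated primes in all?\hfill\;
\end{center}

Ghosh and Puthenpurakal \cite{GP16} answered $(\dagger)$ affirmatively for local complete intersections. They also showed that, when $i$ and $n$ are both large, the set of associated primes depends only on the parity of $i$. Their method needs a presentation $A=Q/({\bf f})$, with ${\bf f}$ a regular sequence and $\projdim_QM$ finite, either after completion or on an open cover. It does not say when stabilization occurs. Mallick and Puthenpurakal \cite{MP18} proved that the depths of these modules stabilize over a local complete intersection, and left open the following question:
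\begin{center}
$(\dagger\dagger)$\hfill does $\grade\left(\mathfrak j,\Ext_A^i(M,N/I^nN)\right)$ stabilize in the same way for every ideal $\mathfrak j$?\hfill\;
\end{center}

We remove the hypothesis on the ring, answer $(\dagger\dagger)$, and find the order of magnitude of the stabilization indices. Let $\CI(M)$ be the set of primes $\fp$ at which $M$ has finite complete intersection dimension in the sense of \cite{AGP97}. This means that there is a flat local homomorphism
\begin{equation}\tag{$*$}\label{qd}
A_\fp\longrightarrow A'=Q'/({\bf f})\quad\mbox{with}\quad \projdim_{Q'}(M\otimes_AA')<\infty,
\end{equation}
where $Q'$ is Noetherian local and ${\bf f}$ is a $Q'$-regular sequence. Thus $\CI(M)$ contains every $\fp$ such that $A_\fp$ is a complete intersection.

Let $\mathbb N=\{0,1,\ldots\}$, and let $e_1,\ldots,e_r$ be the unit vectors in $\mathbb N^r$. We call a function $\varphi$ on $\mathbb N\times\mathbb N^r$ \emph{stable from $B$ with period $q$} if
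\[
\varphi(i+q,\bn)=\varphi(i,\bn)\ \mbox{ whenever } i\geqslant B,\qquad
\varphi(i,\bn+e_j)=\varphi(i,\bn)\ \mbox{ whenever } n_j\geqslant B.
\]
In each condition the other indices are unrestricted. The period is $2$ unless specified, and \emph{stable} means stable from some $B$. Write $\bI^\bn=I_1^{n_1}\cdots I_r^{n_r}$.

\begin{main}\label{A}
Let $A$ be any Noetherian ring, $M,N$ finitely generated $A$-modules, $I_1,\ldots,I_r$ ideals, and $F$ a coherent functor, for instance the identity. Then the sets
\[ \CI(M)\cap\Ass_A F\left(\Ext_A^i(M,N/\bI^\bn N)\right) \]
have finite union and form a stable function of $(i,\bn)$.
\end{main}

Over local rings we also treat some modules of infinite complete intersection dimension (Corollary~\ref{cor:local}). In the geometric case the result becomes effective. We put $\depth 0=\infty$.

\begin{main}\label{B}
There is an absolute constant $C$ with the following property. Let $k$ be a field, $d\geqslant1$, $D\geqslant2$, and $A=k[x_1,\ldots,x_d]/\fa$. Suppose that $\fa$ and $I$ are generated by polynomials of degree at most $D$. Suppose that $M$ and $N$ are cokernels of matrices over $A$ with at most $D$ rows, whose entries are polynomials of degree at most $D$. Set $B=D^{2^{Cd}}$.
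\begin{enumerate}
\item For each $\fp\in\CI(M)$, the function $(i,n)\mapsto\depth\Ext_A^i(M,N/I^nN)_\fp$ is stable from $B$.
\item At most $B$ primes in $\CI(M)$ are associated to some $\Ext_A^i(M,N/I^nN)$.
\end{enumerate}
\end{main}

A prime is associated exactly when the local depth is zero, so (1) bounds both indices in the theorem of \cite{GP16}. Bounds for Brodmann's index of a monomial ideal can be found in \cite{Ho06,Tr26}. Over a local hypersurface, Ext is periodic beyond the dimension of the ring \cite{Ei80}. In large codimension the homological index behaves very differently.

\begin{main}\label{C}
Let $k$ be algebraically closed and $0<\gamma<1/2$. Let $d$ be large in terms of $\gamma$, let $D\geqslant9^d$, and set $B=D^{2^{\gamma d}}$. Each of the following occurs for data as in Theorem~\ref{B}.
\begin{enumerate}
\item $A$ is a one-dimensional complete intersection, $I=0$, and more than $B$ primes are associated to $\Ext^i_A(M,N)$ for all large $i$. One of them is not associated for any $i$ with $1\leqslant i\leqslant B$.
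\item $A$ is a hypersurface, and there is a prime which, for every $i$, is associated to $\Ext^i_A(M,N/I^nN)$ for all large $n$ but for no $n\leqslant B$.
\end{enumerate}
\end{main}

Hence the best bound has the form $D^{2^{\Theta(d)}}$ for large $D$. We do not determine the best value of $C$.

The difficulty in Theorems~\ref{A} and \ref{B} is that the diagram \eqref{qd} varies with $\fp$, need not be of finite type, and comes with no bound on its size. For Theorem~\ref{A} we replace it by finitely many identities in the derived category of $A$, which hold on a neighbourhood of $\fp$. For Theorem~\ref{B} we show that its cohomology operators come from the normal module of $A$. We use them to compute all the Ext modules from one matrix of controlled size.

Section~\ref{s:module} constructs the operators over an arbitrary Noetherian ring. Finiteness is proved in Section~\ref{s:finite} and stability in Section~\ref{s:stable}. Section~\ref{s:geometric} contains the proof of Theorem~\ref{B}, and Section~\ref{s:lower} that of Theorem~\ref{C}.

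\section{Module structure}\label{s:module}

This section shows that Gulliksen's finite generation theorem holds on a neighbourhood of each point of $\CI(M)$.

\begin{para}\label{p:gulliksen}
We work in the derived category, with complexes whose total homology is finitely generated, and write $\Ext^\star_A(X,Y)=\bigoplus_i\Ext^i_A(X,Y)$. This commutes with flat base change.

Let $A'=Q'/({\bf f})$ be as in \eqref{qd}. Lift the differential of an $A'$-free resolution of $X$ to a map $\widetilde\partial$ over $Q'$, and write $\widetilde\partial^2=\sum f_j\widetilde\chi_j$. The maps $\widetilde\chi_j$ induce the Eisenbud operators $\chi_j\in\Ext^2_{A'}(X,X)$, which commute with all morphisms \cite[Section~1]{Ei80}. If $X$ is perfect over $Q'$, then $\Ext^\star_{A'}(X,Y)$ is finitely generated over the polynomial ring in the $\chi_j$ over $A'$. See \cite{Gu74}, and \cite{AS98} for complexes.
\end{para}

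The next proof uses central elements as in \cite[Section~4]{AGP97}, and lowers complexity by taking cones as in \cite{Be07}.

\begin{theorem}\label{thm:fg}
Let $A$ be a Noetherian ring, $M$ a finitely generated $A$-module, and $\fp\in\CI(M)$. There are $g\in A\smallsetminus\fp$ and commuting elements $t_1,\ldots,t_c\in\Ext^2_{A_g}(M_g,M_g)$ with the following property. For every commutative Noetherian $A_g$-algebra $R$ and every finitely generated $R$-module $\cN$, the module $\Ext^\star_{A_g}(M_g,\cN)$ is finitely generated over $R[t_1,\ldots,t_c]$.
\end{theorem}

\begin{proof}
First suppose that $(A,\fp,k)$ is local, and fix a diagram \eqref{qd}. The complexes $G$ such that $G\otimes_AA'$ is perfect over $Q'$ form a thick subcategory $\mathsf T$ containing $M$. For $G\in\mathsf T$, let $Z(G)$ be the degree two part of the centre of $\mathcal E=\Ext^\star_A(G,G)$.

By \ref{p:gulliksen} and faithful flatness, $\mathcal E$ is a finitely generated $A$-algebra. So $Z(G)$ is the kernel of the map taking commutators with finitely many generators, and its formation commutes with $-\otimes_AA'$. In particular $Z(G)\otimes_AA'$ contains the Eisenbud operators. Applying \ref{p:gulliksen} and faithful flatness again, we see that $\Ext^\star_A(G,k)$ is finitely generated over the commutative Noetherian ring $A[Z(G)]$.

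Set $M_0=M$. Suppose that $M_0,\ldots,M_j\in\mathsf T$ have been constructed and that $M_j$ is not perfect. Put $G=M_0\oplus\cdots\oplus M_j$. The elements of $A[Z(G)]$ commute with the projections. Hence they act on each summand and commute with all morphisms between the summands. The module $H=\Ext^\star_A(M_j,k)$ has positive Krull dimension. By prime avoidance there is a homogeneous $z_j\in A[Z(G)]$ of positive degree such that $(0:_Hz_j)$ has finite length. Define $M_{j+1}\in\mathsf T$ by a triangle
\begin{equation}\label{eq:triangle}
M_{j+1}\stackrel{\pi_j}{\longrightarrow}M_j\stackrel{z_j}{\longrightarrow}M_j[\deg z_j]\longrightarrow .
\end{equation}
Then $H/z_jH$ embeds in $\Ext^\star_A(M_{j+1},k)$ with cokernel of finite length. So the order of the pole of the Hilbert series at $1$ drops by one, and the process stops at some $M_e$. We have arranged that:
\begin{itemize}
\item[(a)] $z_j,\ldots,z_{e-1}$ act on $M_j$ and commute there;
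\item[(b)] $\pi_j$ commutes with $z_{j+1},\ldots,z_{e-1}$;
\item[(c)] $M_e$ is perfect;
\item[(d)] on $M$, each $z_j$ is a polynomial in commuting elements $t_1,\ldots,t_c$ of degree two.
\end{itemize}
For (d), take generators of $Z(M)$ and note that each $Z(G)$ above restricts into $Z(M)$.

Now let $A$ be arbitrary, and make this construction over $A_\fp$. Since Ext commutes with localization, the $t_l$, the $z_j$ and the triangles \eqref{eq:triangle} lift successively to some $A_g$ with $g\notin\fp$. Conditions (a), (b) and (d) consist of finitely many equalities, and (c) says that a high syzygy is projective. So all four hold over $A_g$ for a suitable $g$.

Put $E_j=\Ext^\star_{A_g}(M_j,\cN)$. We show by descending induction that $E_j$ is finitely generated over $R[z_j,\ldots,z_{e-1}]$. For $j=e$ this follows from (c). For $j<e$, the triangle and (b) give an $R[z_{j+1},\ldots,z_{e-1}]$-linear injection $E_j/z_jE_j\to E_{j+1}$. Thus $E_j/z_jE_j$ is finitely generated. The grading of $E_j$ is bounded below and $\deg z_j>0$, so the assertion for $E_j$ follows. The case $j=0$ and (d) prove the theorem.
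\end{proof}

Given ideals $I_1,\ldots,I_r$, let $\mathscr R=\bigoplus_\bn\bI^\bn X^\bn\subseteq A[X_1,\ldots,X_r]$ be their Rees ring. The next two sections use only the following property.

\begin{hypothesis}\label{hyp}
There are $q\geqslant1$ and commuting elements $t_1,\ldots,t_c\in\Ext^q_A(M,M)$ such that $\Ext^\star_A(M,\cN)$ is finitely generated over $\mathscr S=\mathscr R[t_1,\ldots,t_c]$ for each finitely generated graded $\mathscr R$-module $\cN$.
\end{hypothesis}

\begin{lemma}\label{lem:local}
If $(A,\fm,k)$ is local, it suffices to check Hypothesis~\ref{hyp} for $\cN=k$.
\end{lemma}

\begin{proof}
By prime filtrations and Noetherian induction, we may assume that $\cN=\mathscr R/\mathfrak P\neq k$ for a homogeneous prime $\mathfrak P$, and that the assertion holds for all proper graded quotients of $\cN$. Choose a homogeneous element $x\notin\mathfrak P$ of the homogeneous maximal ideal. Put $E=\Ext^\star_A(M,\cN)$. Then $E/xE$ embeds in $\Ext^\star_A(M,\cN/x\cN)$, so it is finitely generated. The degrees of $E$ are bounded below and its components are finitely generated over $A$. Hence $E$ is finitely generated, by Nakayama's lemma.
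\end{proof}

\section{Asymptotic associated primes: Finiteness}\label{s:finite}

Here we prove finiteness under Hypothesis~\ref{hyp}. Recall that a functor $F$ is \emph{coherent} if it is the cokernel of a map $\Hom_A(L',-)\to\Hom_A(L,-)$ induced by a homomorphism $L\to L'$ of finitely generated modules. Such a functor commutes with direct sums and localization. Kernels and cokernels of maps of coherent functors are coherent \cite{Ha98}.

\begin{para}\label{p:sequence}
Assume Hypothesis~\ref{hyp}, let $F$ be coherent, and set
\[ W=F\left(\Ext^\star_A(M,N)\right),\qquad V_\bn=F\left(\Ext^\star_A(M,N/\bI^\bn N)\right). \]
These are finitely generated graded $A[t_1,\ldots,t_c]$-modules, because an $A$-module is an $\mathscr R$-module concentrated in degree zero. Consider the exact sequence of graded $\mathscr R$-modules
\[ 0\longrightarrow\bigoplus_\bn\bI^\bn N\longrightarrow N[X_1,\ldots,X_r]\stackrel{\pi}{\longrightarrow}\bigoplus_\bn N/\bI^\bn N\longrightarrow0 .\]
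Its first term is finitely generated, so $\Ext^\star_A(M,\pi)$ has finitely generated kernel and cokernel over $\mathscr S$. In other words, it is an isomorphism modulo the Serre subcategory of finitely generated graded $\mathscr S$-modules.

The value of $F$ on a module is built from that module by finite direct sums, kernels and cokernels. Passage to the quotient category is exact, so $F(\Ext^\star_A(M,\pi))$ is an isomorphism there as well. We obtain exact sequences
\begin{equation}\label{eq:main}
0\longrightarrow W/K_\bn\longrightarrow V_\bn\longrightarrow L_\bn\longrightarrow0,
\end{equation}
where $K=\bigoplus K_\bn X^\bn\subseteq W[X_1,\ldots,X_r]$ and $L=\bigoplus L_\bn$ are finitely generated graded $\mathscr S$-modules. As $K_\bn$ is the kernel of $W\to V_\bn$, we have $K_{\bf 0}=W$ and $K_{\bn+e_j}\subseteq K_\bn$.
\end{para}

\begin{theorem}\label{thm:finite}
Under Hypothesis~\ref{hyp}, the set $\bigcup_{i,\bn}\Ass_AF(\Ext_A^i(M,N/\bI^\bn N))$ is finite for each coherent functor $F$.
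\end{theorem}

\begin{proof}
For each $j$, the module $G_j=\bigoplus_\bn K_\bn/K_{\bn+e_j}$ is a quotient of $K$, so it is finitely generated over $\mathscr S$. Each $W/K_\bn$ has a finite filtration whose factors are components of $G_1,\ldots,G_r$. By \eqref{eq:main}, the set in question lies in $\Ass_A(L\oplus G_1\oplus\cdots\oplus G_r)$. This is contained in the set of contractions of the primes in a prime filtration over $\mathscr S$, which is finite.
\end{proof}

\section{Asymptotic associated primes: Stability}\label{s:stable}

We now complete the proof of Theorem~\ref{A}. The constant in the following lemma will be needed in Section~\ref{s:geometric}. A condition on $(i,\bn)$ is called stable if its truth value is stable.

\begin{lemma}\label{lem:monomial}
Let $S$ be a polynomial ring over a field in $v$ variables, each of degree $(q,{\bf 0})$ or $(0,e_j)$ for some $j$. Let $L=\cF/U$ be a graded module, where $\cF$ has a finite basis whose degrees have all coordinates in $[0,\beta]$. Suppose that an initial submodule of $U$ is generated in total degree at most $\beta$. Then the condition $L_{i,\bn}\neq0$ is stable from $(qv+1)\beta+1$ with period $q$.
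\end{lemma}

\begin{proof}
The standard monomials form a basis of $L$. Let $i>(qv+1)\beta$. In a standard monomial of degree $(i,\bn)$, some variable of degree $(q,{\bf 0})$ has exponent greater than $\beta$. Multiplying by that variable gives another standard monomial. Conversely, a standard monomial of degree $(i+q,\bn)$ is divisible by a variable of degree $(q,{\bf 0})$, and the quotient is standard. The same argument applies to each $n_j$.
\end{proof}

\begin{theorem}\label{thm:stable}
Under Hypothesis~\ref{hyp}, the function $(i,\bn)\mapsto\Ass_AF(\Ext_A^i(M,N/\bI^\bn N))$ is stable with period $q$ for each coherent functor $F$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite} we may consider one prime $\fp$ at a time. It is associated to a module $Y$ exactly when $\Hom_A(A/\fp,Y)_\fp\neq0$. Replace $F$ by the coherent functor $\Hom_A(A/\fp,F(-))$. It then suffices to show that the condition $(V_{i,\bn})_\fp\neq0$ is stable with period $q$, and we may treat the two ends of \eqref{eq:main} separately.

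For $L$, use Nakayama's lemma and apply Lemma~\ref{lem:monomial} to $L\otimes_A\kappa(\fp)$, where $\kappa(\fp)$ is the residue field at $\fp$.

Since $K$ is finitely generated, there is $h$ such that $K_{\bn+e_j}=I_jK_\bn$ whenever $n_j\geqslant h$. If $I_j\not\subseteq\fp$, then $(W/K_\bn)_\fp$ is independent of $n_j\geqslant h$. If $I_j\subseteq\fp$ and $n_j>h$, then $K_\bn\subseteq\fp W$. In that case $(W/K_\bn)_\fp$ and $W_\fp$ are nonzero in the same degrees $i$. This proves stability in each $n_j$. Only finitely many $\bn$ remain to be considered. For each of them, Lemma~\ref{lem:monomial} applied to $(W/K_\bn)\otimes_A\kappa(\fp)$ gives periodicity in $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Every subset of $\Spec A$ is quasi-compact. So by Theorem~\ref{thm:fg}, finitely many open sets $\Spec A_g$ cover $\CI(M)$ and satisfy Hypothesis~\ref{hyp} with $q=2$. Apply Theorems~\ref{thm:finite} and \ref{thm:stable} to each of them.
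\end{proof}

In particular, $(\dagger\dagger)$ has a positive answer.

\begin{corollary}
Suppose that $\CI(M)=\Spec A$, as happens when $A$ is a local complete intersection. Then $\grade(\mathfrak j,\Ext^i_A(M,N/\bI^\bn N))$ is a stable function of $(i,\bn)$ for each ideal $\mathfrak j$.
\end{corollary}

\begin{proof}
The grade is determined by which Koszul homology modules on a generating set of $\mathfrak j$ vanish. These are the values of finitely many coherent functors, and a module vanishes exactly when it has no associated prime.
\end{proof}

Lemma~\ref{lem:local} gives a further case.

\begin{corollary}\label{cor:local}
Let $(A,\fm,k)$ be local. Suppose that $\Ext^\star_A(M,k)$ is finitely generated over finitely many commuting elements of $\Ext^q_A(M,M)$, where $q\geqslant1$. Then the conclusions of Theorems~\ref{thm:finite} and \ref{thm:stable} hold.
\end{corollary}

This applies whenever $M$ is isomorphic to its $q$th syzygy. There are such modules of minimal period greater than two \cite{GaP90}, and they have infinite complete intersection dimension by \cite[7.3]{AGP97}.

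\section{Asymptotic associated primes: The geometric case}\label{s:geometric}

Throughout this section the data are as in Theorem~\ref{B}, with $A\neq0$. We also write $I$ for the ideal generated by the given polynomials in any polynomial ring containing them.

\begin{para}
A number is \emph{bounded} if it is at most $D^{2^{Cd}}$ for an absolute constant $C$. All polynomial rings below have $O(d)$ variables. A matrix is bounded if its size and the degrees of its entries are bounded. A submodule of a free module is bounded if it is the image of a bounded matrix. By linear algebra, it suffices for this to bound the rank of the free module and the degrees of the generators.

In each statement, the constant in the conclusion depends only on those in the hypotheses. The next lemma will be applied in succession only a fixed number of times, independent of $d$.
\end{para}

\begin{lemma}\label{lem:tools}
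Let $S$ be a polynomial ring over a field, and let $U,U'\subseteq S^a$ be bounded.
\begin{enumerate}
\item For each monomial order on $S$, extended to $S^a$ by comparing monomials before positions, $U$ has a Gr\"obner basis of bounded degree.
\item The modules obtained from $U$ by eliminating variables, by intersecting with $U'$, or by taking the preimage under a bounded matrix are bounded. In particular $(U+U')/U$ has a bounded presentation.
\item Let $\fa\neq S$ be a bounded ideal with $\fa S^a\subseteq U$, and let $l=O(d)$. Then $S^a/U$ has a resolution by finite free $S/\fa$-modules whose first $l$ differentials are bounded.
\item The number of associated primes of $S^a/U$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Dub\'e's theorem \cite{Du90}, an ideal generated in degree at most $\beta$ in $v$ variables has, for every order, a Gr\"obner basis of degree at most $(2\beta)^{2^{v+1}}$. Identify the $j$th basis vector with $w_1^{j-1}w_2^{a-j}$. Apply the theorem to the ideal generated by $U$ in $S[w_1,w_2]$, and take the components of degree $a-1$ in $w_1,w_2$.

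(2) Elimination follows from (1). Next, $U\cap U'$ is obtained by eliminating $z$ from $zU[z]+(1-z)U'[z]$. Finally, for $\psi\colon S^b\to S^a$, the preimage $\psi^{-1}(U)$ is the projection of the intersection of the graph of $\psi$ with $S^b\oplus U$.

(3) Homogenize the generators to obtain a graded quotient ring $\widetilde A$ of $\widetilde S=S[x_0]$ and a graded $\widetilde A$-module $\widetilde M$. Their graded Betti numbers over $\widetilde S$ are at most those of the corresponding monomial quotients. By (1) and the Taylor complex, all ranks and twists in their minimal $\widetilde S$-resolutions are bounded, since these resolutions have length $O(d)$. Serre's inequality for Poincar\'e series \cite[3.3.2]{Av98}, in its graded form, reads
\[ P^{\widetilde A}_{\widetilde M}(s,z)\preccurlyeq \frac{P^{\widetilde S}_{\widetilde M}(s,z)}{1-z\big(P^{\widetilde S}_{\widetilde A}(s,z)-1\big)}, \]
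where $z$ records homological degree. So the ranks and twists in the first $l$ steps of the minimal $\widetilde A$-resolution of $\widetilde M$ are bounded. Now set $x_0=1$. This preserves exactness, because $x_0-1$ is a nonzerodivisor on graded modules.

(4) Take a resolution as in (3) with $\fa=0$. The minors of $\partial_j$ of size $\operatorname{rank}\partial_j$ define the locus where $S^a/U$ has projective dimension at least $j$. By the Auslander--Buchsbaum formula, this locus has codimension at least $j$, and each associated prime of height $j\geqslant1$ gives one of its components. The minors have bounded degree, so B\'ezout's inequality \cite{He83} bounds the number of components.
\end{proof}

Theorem~\ref{B} follows from two propositions, whose proofs occupy the rest of the section.

\begin{proposition}\label{prop:model}
There are an infinite field $K$, purely transcendental over $k$, and the following objects over $S=K[x_1,\ldots,x_d,t_1,\ldots,t_d]$, graded by $\deg x_j=0$ and $\deg t_j=2$:
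\begin{itemize}
\item a free module $\cF'$ of bounded rank with basis in degrees $0,\ldots,2d+1$, and a summand $\cF$ spanned by part of the basis;
\item a bounded graded submodule $R\subseteq\cF'$ and a bounded homogeneous map $\partial\colon\cF\to\cF'$.
\end{itemize}
They satisfy
\[ Y_n:=\cF\cap(\partial\cF+R+I^n\cF')\ \subseteq\ Z_n:=\partial^{-1}(R+I^n\cF') \]
for all $n$. For each $\fp\in\CI(M)$, the graded modules $Z_n/Y_n$ and $\Ext^\star_A(M,N/I^nN)\otimes_kK$ become isomorphic after localization at $\fp\otimes_kK$.
\end{proposition}

\begin{proposition}\label{prop:depth}
For objects as in Proposition~\ref{prop:model}, there is a bounded $B$ such that, for every prime $\fq$ of $K[x]$, the function $(i,n)\mapsto\depth((Z_n/Y_n)_i)_\fq$ is stable from $B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{B}]
The ideal $\fp\otimes_kK$ is prime, and its local ring is a flat extension of $A_\fp$ whose closed fibre is a field. Depth is unchanged by this extension, so (1) follows from the two propositions.

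By (1), each prime counted in (2) already occurs for some $n\leqslant B$. Its extension is then the contraction of an associated prime of the $S$-module $Z_n/Y_n$. For $n\leqslant B$ these modules have bounded presentations, by Lemma~\ref{lem:tools}(2). Now Lemma~\ref{lem:tools}(4) gives (2), after enlarging $C$.
\end{proof}

\begin{para}\label{p:normal}
We next define operators from the normal module; compare \cite{Ei80} and \cite{Iy01}. In characteristic zero put $\Lambda=k$. In characteristic $p>0$, let $\Lambda$ be a discrete valuation ring with uniformizer $p$ and residue field $k$. Set
\[ P=\Lambda[x_1,\ldots,x_d],\qquad \fb=\ker(P\to A),\qquad \Theta=\Hom_A(\fb/\fb^2,A). \]

Let $\cC$ be a complex of finite free $A$-modules, and lift its differential to $\widetilde\partial$ over $P$. The entries of $\widetilde\partial^2$ lie in $\fb$. Applying $\theta\in\Theta$ to them gives a chain map $\theta(\widetilde\partial^2)$ of cohomological degree two. If $\phi$ is a chain map of such complexes, then $h=\widetilde\partial\widetilde\phi-\widetilde\phi\widetilde\partial$ has entries in $\fb$, and
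\[ \widetilde\partial^2\widetilde\phi-\widetilde\phi\widetilde\partial^2=\widetilde\partial h+h\widetilde\partial. \]
Hence, up to homotopy, these operators are independent of the lifting and commute with all chain maps, including one another.

The module $\Theta$ has generators which \emph{raise degrees by a bounded amount}: there is a bounded $\beta$ such that they send each element of $\fb$ of degree at most $m$ to the class of a polynomial of degree at most $m+\beta$. To see this, take a bounded Gr\"obner basis $(g_l)$ of $\fa$ for a degree order, and lift it to $(\widetilde g_l)$ in $P$ without changing degrees. An element of $\fb$ of degree at most $m$ is a combination of $p$ and the $\widetilde g_l$ with coefficients of degree at most $m$. Take bounded generators $(s_l)$ of the syzygies of the $g_l$, and lift them to relations $\sum\widetilde s_l\widetilde g_l-pw=0$. Together with the Koszul relations between $p$ and the $\widetilde g_l$, they generate all relations. So $\fb/\fb^2$ has a bounded presentation over $A$, and Lemma~\ref{lem:tools}(2) gives generators of $\Theta$ whose values on $p$ and the $\widetilde g_l$ have bounded degree. In characteristic zero, omit $p$.
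\end{para}

\begin{lemma}\label{lem:normal}
Let $\theta_1,\ldots,\theta_s$ generate $\Theta$, and let $\fp\in\CI(M)$. Then $\Ext^\star_A(M,\kappa(\fp))$ is finitely generated over $\kappa(\fp)[\theta_1,\ldots,\theta_s]$ and has Krull dimension at most $d$.
\end{lemma}

\begin{proof}
Choose a diagram \eqref{qd}. The ring $\Lambda$ is formally smooth over $\mathbb Q$, respectively $p$-adically formally smooth over $\mathbb Z_{(p)}$ \cite[Theorems 26.9 and 28.10]{Ma86}. Therefore $P\to A'$ lifts to a ring homomorphism $\rho\colon P\to Q'/({\bf f})^2$. It maps $\fb$ into $({\bf f})/({\bf f})^2=\bigoplus_jA'f_j$. The coordinates of this map are elements
\[ \rho_j\in\Hom_A(\fb/\fb^2,A')=\Theta\otimes_AA', \]
where the equality holds by flatness.

Let $\widetilde\partial$ lift the differential of a free resolution of $M$. Then $\rho(\widetilde\partial)^2=\sum_jf_j\,\rho_j(\widetilde\partial^2)$. So the maps $\rho_j(\widetilde\partial^2)$ are the Eisenbud operators of $M\otimes_AA'$, and they are $A'$-linear combinations of the operators $\theta_l$. Finite generation follows from \ref{p:gulliksen} by faithfully flat descent along $A_\fp\to A'$.

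The Krull dimension is the complexity of $M_\fp$. For a module of finite complete intersection dimension, the complexity is at most the embedding dimension of the ring \cite[5.6]{AGP97}, which here is at most $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
\emph{Step 1: reduction to $d$ operators.} Take generators $\theta_1,\ldots,\theta_s$ as in \ref{p:normal}, with $s\geqslant1$. Adjoin indeterminates $\lambda_{jl}$, $1\leqslant j\leqslant d$, $1\leqslant l\leqslant s$, to $k$ to obtain $K$. Replace $\Lambda$ by $K$, respectively by $\Lambda[\lambda]_{(p)}$, and put $\eta_j=\sum_l\lambda_{jl}\theta_l$. These operators still raise degrees by a bounded amount $\beta$.

From now on all data are extended to $K$, and $\fp$ denotes the extension of a prime in $\CI(M)$. By Lemma~\ref{lem:normal} and Noether normalization with generic linear forms, $\Ext^\star_A(M,\kappa(\fp))$ is finitely generated over $\kappa(\fp)[\eta_1,\ldots,\eta_d]$ for every such $\fp$.

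\emph{Step 2: making the operators commute on a complex.} Let $\mathbb F$ be a free resolution of $M$ whose first $3d+1$ differentials are bounded, and set $\cC_0=\Hom_A(\mathbb F,A)$. We construct differential graded modules $\cC_j$ over $T_j=A[t_1,\ldots,t_j]$. As a graded module, each is free on a basis in nonnegative degrees, with finitely many elements in each degree.

Given $\cC_j$, lift its differential to $P[t_1,\ldots,t_j]$ and put $\tau=\eta_{j+1}(\widetilde\partial^2)$, computed coefficientwise. This is a $T_j$-linear chain map representing $\eta_{j+1}$. With $t=t_{j+1}$ and a symbol $\sigma$ of degree one, define
\[ \cC_{j+1}=\cC_j[t]\oplus\cC_j[t]\sigma,\qquad \partial(a+b\sigma)=\partial a+(t-\tau)b-(\partial b)\sigma. \]
The map $t-\tau$ is injective, and $\cC_j[t]=\cC_j\oplus(t-\tau)\cC_j[t]$. Hence $a+b\sigma\mapsto a|_{t=\tau}$ is a $T_j$-linear homotopy equivalence $\cC_{j+1}\to\cC_j$ which carries $t$ to $\tau$. Put $\cC=\cC_d$ and $T=T_d$. For every $A$-module $X$ we get
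\[ H(\cC\otimes_AX)\cong\Ext^\star_A(M,X),\quad\mbox{with $t_j$ acting as $\eta_j$}. \]

The number of basis elements of $\cC$ of degree at most $2d+1$ is at most $2^d$ times the corresponding number for $\cC_0$, so it is bounded. Let $\beta_j$ bound the $x$-degrees of the coefficients of $\partial$ on the basis elements of $\cC_j$ of degree at most $3d-j$. Using liftings of the same degree, we can take $\beta_{j+1}=2\beta_j+\beta$. Thus $\beta_d\leqslant2^d(\beta_0+\beta)$ is bounded.

\emph{Step 3: the complex modulo the operators.} Set $\overline\cC_j=\cC_j/(t_1,\ldots,t_j)\cC_j$ and $\mathbb G^{(j)}=\Hom_A(\overline\cC_j,A)$. Then $\mathbb G^{(0)}=\mathbb F$, and $\mathbb G^{(j+1)}$ is an extension of $\mathbb G^{(j)}$ by its shift by one. So $\mathbb G=\mathbb G^{(d)}$ has no homology in degrees greater than $d$. Consequently $\mathbb G_{\geqslant d}$ is a free resolution of a module $L$. Writing $\overline\cC=\overline\cC_d$, we have
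\[ H^l(\overline\cC\otimes_AX)=\Ext^{l-d}_A(L,X)\quad\mbox{for } l>d. \]

By Step 1, $\cC\otimes_A\kappa(\fp)$ has finitely generated cohomology over $\kappa(\fp)[t_1,\ldots,t_d]$. Factor out the regular sequence $t_1,\ldots,t_d$ one element at a time. The long exact sequences show that finite generation is preserved, so $H(\overline\cC\otimes_A\kappa(\fp))$ is finite-dimensional. Hence $L_\fp$ has finite projective dimension, which is at most $\depth A_\fp\leqslant d$. We conclude that
\begin{equation}\label{eq:vanish}
H^l(\overline\cC\otimes_AX_\fp)=0\quad\mbox{for all $l>2d$ and all $X$}.
\end{equation}

\emph{Step 4: truncation.} Identify $\cC$ with $T\otimes_A\overline\cC$ as a graded module, and give $T\otimes_A\overline\cC{}^{\,l}$ \emph{level} $l$. The differential is the sum of $1\otimes\overline\partial$, which raises the level by one, and of terms which lower the level. Let $\mathcal G\subseteq\mathcal G'$ be the parts of level at most $2d$ and at most $2d+1$. Then $\partial\colon\mathcal G\to\mathcal G'$ is a bounded matrix.

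Suppose that $w\in\cC\otimes X_\fp$ satisfies $\partial w\in\mathcal G\otimes X_\fp$, and that its top component $w_l$ has level $l>2d$. Then $\overline\partial w_l=0$. By \eqref{eq:vanish}, $w_l=\overline\partial v$ for some $v$ of level $l-1$, and $w-\partial v$ has smaller top level. Repeating, we see that $w$ is congruent modulo boundaries to an element of $\mathcal G\otimes X_\fp$. This proves that the natural map
\[ \frac{\ker(\partial\colon\mathcal G\otimes X\to\mathcal G'\otimes X)}{(\mathcal G\otimes X)\cap\partial(\mathcal G\otimes X)}\longrightarrow\Ext^\star_A(M,X) \]
is both surjective and injective after localization at $\fp$.

Finally, use the given presentation of $N$ to write $\mathcal G'\otimes_AN=\cF'/R$ over $S$, with $\cF$ the summand covering $\mathcal G\otimes_AN$. Lift $\partial$ to $\cF\to\cF'$. For $X=N/I^nN$ the quotient on the left is $Z_n/Y_n$.
\end{proof}

For Proposition~\ref{prop:depth} we need to replace $I$ by an ideal with few generators. The argument is in the spirit of \cite{Va96}.

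\begin{lemma}\label{lem:reduction}
Let $K$ be infinite and let $I\subseteq K[x_1,\ldots,x_d]$ be generated in degree at most $D$. There are an ideal $J=(g_0,\ldots,g_d)\subseteq I$, with $\deg g_j\leqslant D+1$, and a bounded $h$ such that $I^n=J^{n-h}I^h$ for all $n\geqslant h$.
\end{lemma}

\begin{proof}
Assume $I\neq0$. Let $V$ be the space of elements of $I$ of degree at most $D+1$. The standard graded domain $G=K[Vz]$ has fraction field $K(x,z)$, so $\dim G=d+1$. Since $\dim_KG_n\leqslant\binom{n(D+1)+d}{d}$, its multiplicity $e$ is at most $(D+1)^d$.

Choose a Noether normalization $G'=K[g_0z,\ldots,g_dz]$ with $g_j\in V$. Then $G$ has rank $e$ over the normal domain $G'$, so every element of $Vz$ satisfies a monic equation of degree $e$ over $G'$. Taking homogeneous components shows that its $e$th power lies in $G'_+G$. Hence $G_n=G'_1G_{n-1}$ for $n\geqslant h:=e\dim_KV$. This gives $I^n=JI^{n-1}$ for such $n$.
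\end{proof}

The use of families of the form $U+J^nV$ below goes back to \cite{Th02} and \cite{KW04}. We keep track of their size and of the grading by $i$.

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
Let $\kappa=\kappa(\fq)$, and let $\fm\subseteq\kappa[x]$ be generated by the elements $x_j-\overline x_j$, where $\overline x_j$ is the image of $x_j$ in $\kappa$. The flat local map $K[x]_\fq\to\kappa[x]_\fm$ raises all depths by the same constant. The formation of $Y_n$ and $Z_n$ commutes with field extension, and the bounds are unchanged. So we may assume that $K=\kappa$ and $\fq=\fm$. As $I^n$ kills $Z_n/Y_n$, we may also assume that $I\subseteq\fm$. Fix $J$ as in Lemma~\ref{lem:reduction}.

\emph{Step 1: Rees modules.} Let $U,V\subseteq S^a$ be bounded, with $V$ generated by $v_1,\ldots,v_b$. The module
\[ \mathscr R(V;U)=\bigoplus_{m\geqslant0}(J^mV+U)/U \]
is generated by the $v_l$ over $S[y_0,\ldots,y_d]$, where $y_j$ acts as $g_j$ and raises $m$ by one. A vector $(w_l)\in S[y]^b$ is a relation exactly when
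\[ \textstyle\sum_l w_lv_l\in U[y,z]+(y_0-g_0z,\ldots,y_d-g_dz)S[y,z]^a. \]
By Lemma~\ref{lem:tools}(2), the module of relations is bounded.

Let $U_1\supseteq U$ be bounded, and let bars denote images modulo $U$. The module $\overline U_1\cap J^m\overline V$ is the image of the relations of $y$-degree $m$ of $\mathscr R(V;U_1)$. So there is a bounded $l$ with
\begin{equation}\label{eq:AR}
\overline U_1\cap J^m\overline V=J^{m-l}(\overline U_1\cap J^l\overline V)\quad\mbox{for all } m\geqslant l.
\end{equation}

\emph{Step 2: tame families.} Call a family $(U_n)$ of graded submodules of a free module \emph{tame} if there are a bounded $h$ and bounded graded submodules $U,V$ such that $U_n=U+J^{n-h}V$ for $n\geqslant h$, and the $U_n$ with $n<h$ are uniformly bounded. We may increase $h$ to any bounded value.

The family $(I^n\cF')$ is tame, by Lemma~\ref{lem:reduction}. Sums, direct sums, and images under bounded homogeneous maps preserve tameness. So does the preimage under such a map $\psi$, since \eqref{eq:AR} with $U_1=U+\Image\psi$ gives
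\[ \psi^{-1}(U_n)=\psi^{-1}(U)+J^{n-h-l}\psi^{-1}(U_{h+l})\quad\mbox{for } n\geqslant h+l. \]
An intersection of two families is the preimage of their direct sum under the diagonal. Thus $(Y_n)$ and $(Z_n)$ are tame.

Let $(\mathbb K,\delta)$ be the Koszul complex on the $d$ linear generators of $\fm$. Then
\[ H_j(\mathbb K\otimes Z_n/Y_n)=\frac{(\mathbb K_j\otimes Z_n)\cap\delta^{-1}(\mathbb K_{j-1}\otimes Y_n)}{\delta(\mathbb K_{j+1}\otimes Z_n)+\mathbb K_j\otimes Y_n} \]
is a quotient of tame families. Depth is determined by the vanishing of Koszul homology. It therefore remains to prove that, for tame families $U'_n\subseteq U_n$, the condition $((U_n/U'_n)_i)_\fm\neq0$ is stable from a bounded number.

\emph{Step 3: nonvanishing.} Choose a common $h$, and write $U_{h+m}=U+J^mV$ and $U'_{h+m}=U'+J^mV'$. Let bars now denote images modulo $U'$. The quotient $U_{h+m}/U'_{h+m}$ is the sum of the images of $U$ and of $J^mV$. These images are
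\[ \overline U/(\overline U\cap J^m\overline{V'})\qquad\mbox{and}\qquad W_m=J^m(\overline V+\overline{V'})/J^m\overline{V'}. \]
By \eqref{eq:AR}, there is a bounded $l$ such that $\overline U\cap J^m\overline{V'}\subseteq\fm\overline U$ for $m>l$. By Nakayama's lemma, for $n>h+l$ we have
\[ ((U_n/U_n')_i)_\fm\neq0\iff(\overline U/\fm\overline U)_i\neq0\ \mbox{ or }\ (W_{n-h}/\fm W_{n-h})_i\neq0. \]
The module $\overline U$ has a bounded presentation over $S$. The module $\bigoplus_mW_m$ has one over $S[y]$, being the quotient of $\mathscr R(V+V';U')$ by the generators coming from $V'$. Reduce these presentations modulo $\fm$. Lemmas~\ref{lem:tools}(1) and \ref{lem:monomial} show that both conditions on the right are stable from a bounded number.

For $n\leqslant h+l$, the modules $U_n/U'_n$ have uniformly bounded presentations over $S$. The same two lemmas give periodicity in $i$ from a bounded number for these $n$ as well.
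\end{proof}

\section{Lower bounds}\label{s:lower}

In this last section we prove Theorem~\ref{C}. We construct a small graded module with very many associated primes. Its components of low degree are too small to contain them all, so some prime must appear late. The idea of repeated squaring is due to Mayr and Meyer \cite{MM82}, and Yap \cite{Ya91} achieved it with two variables per step. We use the following version for linear systems.

\begin{lemma}\label{lem:square}
Let $R$ be a commutative ring, $g\in R$, $\delta\geqslant2$ and $m\geqslant0$. Let $\mathfrak z_m$ be the ideal generated by the variables of $R[u_1,v_1,\ldots,u_m,v_m]$. Over this polynomial ring there is a homogeneous linear system $\Sigma_m(g;a,b)$, in unknowns $a,b$ and some auxiliary unknowns, such that a pair $(a,b)$ extends to a solution if and only if
\[ b\equiv g^{\delta^{2^m}}a\pmod{\mathfrak z_m}. \]
It has $3^m(\delta+1)-1$ equations and at most $2\cdot3^m(\delta+1)-2$ unknowns. Its coefficients are among $0,\pm1,\pm g,\pm u_j,\pm v_j$.
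\end{lemma}

\begin{proof}
For $m=0$ take the equations $w_j=gw_{j-1}$ for $1\leqslant j\leqslant\delta$, where $w_0=a$ and $w_\delta=b$.

Assume the result for $m$ and all rings. Put $\Delta=\delta^{2^m}$, $u=u_{m+1}$ and $v=v_{m+1}$, and apply it to the elements $u,v,g$ of $R[u,v]$. Let $\Sigma_{m+1}(g;a,b)$ consist of
\[ \Sigma_m(u;a,a'),\qquad\Sigma_m(v;b',b''),\qquad\Sigma_m(g;w,w'), \]
with disjoint sets of auxiliary unknowns, together with
\[ a'-b''=uw-vw',\qquad b=b'+uz_1+vz_2. \]
The assertions about size and coefficients follow by induction.

Modulo $\mathfrak z_m$, a solution satisfies $u^\Delta a-v^\Delta b'=(u-g^\Delta v)w$ in $R[u,v]$. Substitute $u=g^\Delta v$, cancel $v^\Delta$, and then set $v=0$. This gives $b\equiv b'\equiv g^{\Delta^2}a$ modulo $\mathfrak z_{m+1}$.

Conversely, suppose that $b=g^{\Delta^2}a+\zeta+uz_1+vz_2$ with $\zeta\in\mathfrak z_m$. A solution is given by
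\[ a'=u^\Delta a,\quad b'=g^{\Delta^2}a+\zeta,\quad b''=v^\Delta g^{\Delta^2}a,\quad w=\frac{u^\Delta-(g^\Delta v)^\Delta}{u-g^\Delta v}\,a,\quad w'=g^\Delta w.\qedhere \]
\end{proof}

Fix $m\geqslant1$ and $\delta\geqslant2$, and put $c=2m+1$, $s=3^m(\delta+1)$ and $\Delta=\delta^{2^m}$. Let $k$ be algebraically closed and $R=k[x]$.

\begin{lemma}\label{lem:E}
There is an $s\times s'$ matrix $\Phi$ over $R[y_1,\ldots,y_c]$, with $s'\leqslant2s$ and entries among $0,\pm y_j,\pm xy_j$, whose cokernel $E=\bigoplus_{j\geqslant0}E_j$, graded by degree in $y$, has the following properties.
\begin{enumerate}
\item There are $\Delta$ elements $\lambda\in k$ such that $(x-\lambda)\in\Ass_RE_j$ for all large $j$.
\item If $\nu$ is a positive integer with $s\nu^c<\Delta$, then one of these primes is not associated to any $E_j$ with $j<\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell\in\{1,x\}$ so that $f=x^\Delta-\ell$ has distinct roots. Let $\Phi_0$ be the matrix of $\Sigma_m(x;a,b)$ with an additional first row expressing $b-\ell a$. By Lemma~\ref{lem:square}, the annihilator of the first basis vector $e_1$ in $\Coker\Phi_0$ is $(f)+\mathfrak z_m$. Its annihilator in $R$ is therefore $(f)$.

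Rename the $u_j,v_j$ as $y_1,\ldots,y_{c-1}$, and multiply the entries lying in $R$ by $y_c$. Call the result $\Phi$. Then $\Coker\Phi_0=E/(y_c-1)E$ is the direct limit of the $E_j$ under multiplication by $y_c$. So $y_c^je_1\in E_j$ has annihilator $(f)$ in $R$ for all large $j$. This proves (1).

The $R$-module $E_j$ is presented by a matrix with at most $s(j+1)^{c-1}$ rows and entries of degree at most one. If $(x-\lambda)\in\Ass_RE_j$, then the rank of this matrix drops at $\lambda$. A nonzero minor of maximal size has at most $s(j+1)^{c-1}$ roots. Hence at most $s\nu^c$ values of $\lambda$ occur for $j<\nu$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $m=\lfloor(d-3)/2\rfloor$, $\delta=\lceil\sqrt D\,\rceil$ and $\nu=\lfloor B\rfloor+1$. Then $c+2\leqslant d$ and $(c+2)s\leqslant3^d\sqrt D\leqslant D$. For large $d$ we have
\[ s\nu^c\leqslant D^{1+d(2^{\gamma d}+1)}<D^{2^{m-1}}\leqslant\Delta. \]
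In particular $\Delta>B$, and Lemma~\ref{lem:E}(2) applies. The examples below use at most $d$ variables; any remaining variables are put in $\fa$.

(1) Let $A=R[\epsilon_1,\ldots,\epsilon_c]/(\epsilon_1^2,\ldots,\epsilon_c^2)$, $\mathfrak e=(\epsilon_1,\ldots,\epsilon_c)$ and $N=A/\mathfrak e=R$. The algebra $\mathcal E=\Ext^\star_A(R,R)$ is the graded tensor product of $c$ polynomial algebras $R[\xi_j]$ with $\deg\xi_j=1$. The elements $y_j=\xi_j^2$ are central, and $\mathcal E$ is free over $R[y]$ with $\binom cl$ basis elements in degree $l$.

We have $\Ext^i_A(\mathfrak e,R)=\mathcal E^{i+1}$ for $i\geqslant1$. So the matrix $\Phi$, whose entries lie in $\mathcal E^2$, defines an extension
\[ 0\longrightarrow R^{s'}\longrightarrow M\longrightarrow\mathfrak e^{\oplus s}\longrightarrow0. \]
The modules $R$ and $\mathfrak e$ have linear presentations, and the extension is represented by a cocycle with entries among $0,\pm1,\pm x$. Thus $M$ has a presentation with $s'+cs\leqslant D$ generators and entries of degree at most one.

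The connecting maps for $\Ext_A^\star(-,R)$ are given by $\Phi$, up to sign. For $i\geqslant1$ we obtain an exact sequence of $R$-modules
\[ 0\longrightarrow\bigoplus_{2j+l=i+1}E_j^{\oplus\binom cl}\longrightarrow\Ext^i_A(M,N)\longrightarrow(\mathcal E^i)^{s'}, \]
whose last term is free. Since $\mathfrak e$ is nilpotent, $(x-\lambda)+\mathfrak e$ is associated to $\Ext^i_A(M,N)$ exactly when $(x-\lambda)$ is associated to one of the $E_j$ on the left. These have $(i+1-c)/2\leqslant j\leqslant i$, and at least one is present. Lemma~\ref{lem:E} now gives (1).

(2) Let $A=R[y_1,\ldots,y_c,\epsilon]/(\epsilon^2)$, $M=A/(\epsilon)$ and $I=(y_1,\ldots,y_c)$. Let $N=E$, with $\epsilon$ acting as zero. All the differentials in the resolution of $M$ are multiplication by $\epsilon$. Hence, as $R$-modules,
\[ \Ext^i_A(M,N/I^nN)\cong N/I^nN=\bigoplus_{j<n}E_j\quad\mbox{for all } i\geqslant0. \]
The $y_j$ act nilpotently on this module. So for $\lambda$ as in Lemma~\ref{lem:E}(2), the prime $(x-\lambda,y_1,\ldots,y_c,\epsilon)$ is associated for all large $n$ and for no $n\leqslant\nu$.
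\end{proof}

Localizing at the prime which appears late gives the same lower bounds for the two indices over local complete intersection rings.

\end{document}
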